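\documentclass{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title{Circularly ordering arbitrary direct products}
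\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Ghaswala gave a cohomological criterion for $G\times\ZZ/n\ZZ$ to be circularly-orderable, and asked for a criterion that applies to every product $G\times H$. We give one, with no hypothesis on the factors. More precisely, we describe the Euler classes of all circular orderings of $G_1\times\dots\times G_r$ in terms of the individual groups $G_i$. It follows that a group all of whose direct powers are circularly-orderable is left-orderable, which answers a second question of theirs, and we find the optimal bound on the number of factors. We also treat products involving mapping class groups and $3$-manifold groups, and show that every subset of $\NN_{\geq2}$ closed under taking multiples is an obstruction spectrum.
\end{abstract}

\maketitle

\section{Introduction}

A group is \textit{left-orderable} if it has a total ordering preserved by left multiplication, and \textit{circularly-orderable} if it has a cyclic ordering preserved by left multiplication. For a countable group these properties amount to acting faithfully, by orientation-preserving homeomorphisms, on the line and on the circle respectively. A circular ordering of $G$ can be encoded as a $2$-cocycle $f:G^2\to\{0,1\}$, and so it has an \textit{Euler class} $[f]\in H^2(G;\ZZ)$. We write $C(G)$ for the set of classes obtained in this way.

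Left-orderability passes to direct products, but circular orderability does not, as $\ZZ/2\ZZ\times\ZZ/2\ZZ$ shows. Bell, Clay and Ghaswala \cite{BCG} turned this failure into a test for left-orderability: $G$ is left-orderable exactly when its \textit{obstruction spectrum}
\[
\Ob(G)=\{n\in\NN_{\geq2}\mid G\times\ZZ/n\ZZ\text{ is not circularly-orderable}\}
\]
is empty. Clay and Ghaswala then found the cohomological meaning of this set.\footnote{References to \cite{CG} use the numbering of the arXiv version.}

\begin{thm}[{\cite[Theorem 1.3]{CG}}]\label{thm:CG}
For $n\geq2$, the product $G\times\ZZ/n\ZZ$ is circularly-orderable if and only if $n\alpha\in C(G)$ for some $\alpha\in H^2(G;\ZZ)$.
\end{thm}

They also posed the general problem.

\begin{problem}[{\cite[Problem 1.2]{CG}}]\label{prob}
For which pairs of circularly-orderable groups $G$, $H$ is $G\times H$ circularly-orderable?
\end{problem}

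Beyond cyclic factors, they solved it when $H$ has a bi-invariant circular ordering and the minimal elements of $\Ob(G)$ under divisibility are all prime \cite[Theorem 5.1]{CG}. They also showed that $\Ob(G)$ and $\Ob(H)$ do not determine the answer \cite[Example 5.4]{CG}. We know of no later progress on the problem.

\subsection{Main results}
We solve Problem \ref{prob} in full. Three definitions are needed. Let $E(G)\subset H^2(G;\ZZ)$ consist of the classes represented by a normalized cocycle with values in $\{0,1\}$. For countable $G$ these are the Euler classes of all actions on $S^1$, faithful or not \cite[Section 6]{Ghys}. Let $R(G)$ be the kernel of $H^2(G;\ZZ)\to H^2(G;\RR)$, which consists of the Euler classes of actions by rotations. Finally, call a group \textit{obstructing} if it is finitely generated and has no nontrivial left-orderable quotient. By the Burns--Hale theorem, a group fails to be left-orderable precisely when it has a nontrivial obstructing subgroup.

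\begin{thm}[\textit{cf.} Theorem \ref{thm:main}]\label{thm:two}
Let $G$ and $H$ be any groups. Then $G\times H$ is circularly-orderable if and only if there are classes $\alpha\in H^2(G;\ZZ)$ and $\beta\in H^2(H;\ZZ)$ with the following properties.
\begin{enumerate}
\item Either $\alpha\in R(G)$ and $\beta\in R(H)$, or for some $n\geq1$ one of $n\alpha$, $n\beta$ is zero and the other lies in $E(G)$, respectively $E(H)$.
\item There are no obstructing subgroups $L\leq G$ and $M\leq H$, not both trivial, such that $\alpha|_L$ and $\beta|_M$ have the same finite order.
\end{enumerate}
\end{thm}

Thus the factors interact only through integers: the number $n$, and the orders of the two classes on obstructing subgroups. Theorem \ref{thm:main} covers any finite number of factors and determines the entire set $C(G_1\times\dots\times G_r)$. Taking $H=\ZZ/n\ZZ$ recovers Theorem \ref{thm:CG} (Remark \ref{rmk:cyclic}). The general case cannot be reduced to that one by replacing a factor with a cyclic quotient (Example \ref{eg:noreduction}).

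Condition (1) reflects a known phenomenon: by work of Margulis and Ghys, a minimal action on the circle that is not conjugate to an action by rotations has finite cyclic centralizer \cite{Margulis}, \cite[Section 5]{Ghys}. The new ingredient is condition (2). It rests on Proposition \ref{prop:subdirect}, which says that a finite-index subdirect product of obstructing groups is obstructing.

\subsection{Applications}
Let $\Mod(S_{g,1})$ be the mapping class group of a genus $g$ surface with one marked point. The following was known when $H$ has a bi-invariant circular ordering \cite[Corollary 5.2]{CG}.

\begin{thm}[\textit{cf.} Corollary \ref{cor:mcg}]
For $g\geq2$ and any group $H$, the product $\Mod(S_{g,1})\times H$ is circularly-orderable if and only if $H$ is left-orderable.
\end{thm}

For fundamental groups of irreducible rational homology $3$-spheres, Theorem \ref{thm:two} becomes a statement about left-orderability of cyclic covers (Corollary \ref{cor:3mfd}). We also settle the problem, studied in \cite[Section 4]{BCG}, of which sets occur as obstruction spectra. The sets realized there include $4\NN$ and unions of sets $p\NN$ with $p$ prime.

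\begin{thm}[\textit{cf.} Corollary \ref{cor:spectra}]
A subset of $\NN_{\geq2}$ is the obstruction spectrum of a circularly-orderable group if and only if it is closed under taking multiples.
\end{thm}

\subsection{Iterated direct products}
Clay and Ghaswala asked whether a group that is not left-orderable can have all of its direct powers circularly-orderable \cite[Question 5.8]{CG}. They ruled this out for finitely generated amenable groups with finite abelianization \cite[Proposition 5.7]{CG}. We rule it out for all groups, with the best possible bound. Write $\Omega(e)$ for the number of prime factors of $e$, counted with multiplicity.

\begin{thm}[\textit{cf.} Theorems \ref{thm:powers} and \ref{thm:sharp}]
Suppose $G$ is not left-orderable. Let $L\leq G$ be a nontrivial obstructing subgroup, and let $e$ be the exponent of the finite group $L^{\ab}$. If $G^m$ is circularly-orderable, then $m\leq\Omega(e)+1$, and $m\leq\Omega(e)$ when $L$ is amenable. Both bounds are attained for every $e\geq2$.
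\end{thm}

For instance, the square of the Promislow group is circularly-orderable \cite[Example 5.6]{CG}, and we find that its cube is not.

\subsection{Outline of the paper}
Section \ref{sec:prelim} sets up central extensions, translation numbers and obstructing groups. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:applications} deals with mapping class groups, $3$-manifolds and obstruction spectra, and Section \ref{sec:powers} with direct powers.

\section{Preliminaries}\label{sec:prelim}

Coefficients in cohomology carry the trivial action. The trivial group counts as left-orderable, and actions on totally ordered sets always preserve the order.

\subsection{Central extensions and characters}\label{sec:characters}
A normalized inhomogeneous $2$-cocycle $f:G^2\to\ZZ$ defines a group $\wt G=\ZZ\times G$ with product $(a,g)(b,h)=(a+b+f(g,h),gh)$. This is a central extension of $G$ by $\langle z\rangle$, where $z=(1,id)$, and up to equivalence it depends only on $\alpha=[f]$. We call it the \textit{extension with class $\alpha$}. Any section $s:G\to\wt G$ with $s(id)=id$ gives back a cocycle in the class $\alpha$, by the formula $s(g)s(h)=z^{f(g,h)}s(gh)$. For $L\leq G$, we have $\alpha|_L=0$ if and only if $L$ lifts isomorphically to $\wt G$. See \cite[Chapter IV.3]{Brown}.

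Put $\TT=\RR/\ZZ$, and let $\TT_d$ be its subgroup of order $d$. A \textit{character} is a homomorphism to $\TT$. The coefficient sequence $\ZZ\to\RR\to\TT$ gives an exact sequence
\[
\Hom(G,\RR)\lra\Hom(G,\TT)\overset{\delta}{\lra}H^2(G;\ZZ)\lra H^2(G;\RR),
\]
in which $\delta\phi$ is the class of the extension
\begin{equation}\label{eq:pullback}
\{(t,g)\in\RR\times G\mid t+\ZZ=\phi(g)\}.
\end{equation}
So $R(G)$ is the image of $\delta$, and it contains every class of finite order. If $G^{\ab}$ is finite then $\delta$ is injective, and $\delta\phi$ has order $|\phi(G)|$.

\subsection{Left and circular orderings}
We use the following standard facts; see \cite{DNR}. Left-orderability is preserved by subgroups, extensions and free products. The automorphism group of a totally ordered set is left-orderable. A nontrivial countable left-orderable group acts on $\RR$ without a global fixed point. An extension with left-orderable kernel and circularly-orderable quotient is circularly-orderable. Combining the result on free products with the Kurosh subgroup theorem gives:
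\begin{itemize}
\item[(F)] A normal subgroup of a free product is left-orderable if its intersection with each factor is.
\end{itemize}

As in \cite[Definition 2.2]{CG}, a \textit{circular ordering} of $G$ is a normalized cocycle $f:G^2\to\{0,1\}$ such that $f(g,g^{-1})=1$ for all $g\neq id$. Thus $C(G)\subset E(G)$. Since our groups may be uncountable, we replace actions on the circle by the following notion.

\begin{defn}
Let $\wt G$ be a central extension of $G$ by $\langle z\rangle\cong\ZZ$. An \textit{unwrapped action} of $\wt G$ is an action on a totally ordered set $Y$, with a base point $y$, such that $y<zy$ and every point of $\wt Gy$ lies between two points of $\langle z\rangle y$. Its \textit{stabilizer} is $S=\{g\in\wt G\mid gy=y\}$, and its \textit{integer part} is
\[
\lambda(g)=\max\{k\in\ZZ\mid z^ky\leq gy\}.
\]
\end{defn}

If $\lambda(g)=a$ and $\lambda(h)=b$, then $z^{a+b}y\leq z^bgy\leq ghy<z^{b+1}gy<z^{a+b+2}y$, because $z$ commutes with $g$. Hence
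\begin{equation}\label{eq:floor}
\lambda(gh)-\lambda(g)-\lambda(h)\in\{0,1\}.
\end{equation}
The next lemma is a version of the constructions of \v{Z}eleva \cite{Zeleva}.

\begin{lem}\label{lem:unwrapped}
Let $\wt G$ be the extension with class $\alpha\in H^2(G;\ZZ)$.
\begin{enumerate}
\item $\alpha\in E(G)$ if and only if $\wt G$ has an unwrapped action.
\item $\alpha\in C(G)$ if and only if $\wt G$ has an unwrapped action with left-orderable stabilizer. In this case $\wt G$ is left-orderable.
\item If $n\alpha\in E(G)$ for some $n\geq1$, then $\alpha\in E(G)$.
\item $R(G)\subset E(G)$. If a character $\phi$ has left-orderable kernel, then $\delta\phi\in C(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\alpha=[f]$ with $f$ valued in $\{0,1\}$. The set $P=\{(a,g)\in\wt G\mid a\geq0\}$ is a submonoid. Since $(a,g)^{-1}=(-a-f(g,g^{-1}),g^{-1})$, we have $P\cup P^{-1}=\wt G$, and $S=P\cap P^{-1}$ is the subgroup $\{(0,g)\mid f(g,g^{-1})=0\}$. Order $\wt G/S$ by declaring $gS\leq hS$ when $g^{-1}h\in P$. This gives an unwrapped action with stabilizer $S$, and $S$ is trivial if $f$ is a circular ordering.

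Conversely, take an unwrapped action, and let $s$ be the section with $\lambda\circ s=0$. Its cocycle is $f(g,h)=\lambda(s(g)s(h))$, which is valued in $\{0,1\}$ by \eqref{eq:floor}. This proves (1). If $f(g,g^{-1})=0$, then $s(g)^{-1}=s(g^{-1})$, so neither $s(g)$ nor its inverse moves $y$ down, and $s(g)\in S$. Thus $f$ is a circular ordering when $S$ is trivial. If $S$ is only left-orderable, order $\wt G$ by calling $g$ positive when $gy>y$ or when $g$ is a positive element of $S$. Left multiplication on $\wt G$ is then an unwrapped action with trivial stabilizer. This proves (2).

For (3), the formula $(a,g)\mapsto(na,g)$ defines a homomorphism from the extension built from $f$ to the one built from $nf$. It takes $z$ to the $n$-th power of the central generator, so unwrapped actions pull back to unwrapped actions. For (4), let the group \eqref{eq:pullback} act on $\RR$ by translations. The stabilizer of $0$ is isomorphic to $\ker\phi$.
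\end{proof}

\subsection{Translation numbers}\label{sec:translation}
Let $\mu$ be an integer-valued function on a group that satisfies \eqref{eq:floor}. Its \textit{homogenization} $\bar\mu(g)=\lim_{k\to\infty}\mu(g^k)/k$ exists, and $\mu\leq\bar\mu\leq\mu+1$. It follows that
\begin{equation}\label{eq:defect}
|\bar\mu(gh)-\bar\mu(g)-\bar\mu(h)|\leq2.
\end{equation}
Like every homogeneous quasimorphism, $\bar\mu$ is invariant under conjugation and is a homomorphism on each amenable subgroup. In particular it is additive on commuting elements \cite[Section 2.2]{scl}.

The \textit{translation number} of an unwrapped action is $\tau=\bar\lambda$; compare \cite[Section 4]{BaClay1}. We have $\tau(z)=1$ and $\tau(S)=0$. Suppose that $\tau$ is a homomorphism on the preimage $\wt L$ of a subgroup $L\leq G$. It then induces a character $\phi:L\to\TT$ and identifies $\wt L$ with the extension \eqref{eq:pullback} of $L$, so that $\alpha|_L=\delta\phi$. In particular, $E(G)=R(G)$ when $G$ is amenable.

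\subsection{Obstructing groups}
The trivial group is obstructing, and so is any quotient of an obstructing group. An obstructing group has finite abelianization, and acts trivially on every totally ordered set. Morris proved that a nontrivial finitely generated amenable left-orderable group surjects onto $\ZZ$ \cite{Morris}. So a finitely generated amenable group with finite abelianization is obstructing.

\begin{thm}[Burns--Hale \cite{BH}]\label{thm:BH}
A group is left-orderable if and only if it has no nontrivial obstructing subgroup.
\end{thm}

This has the following consequence for Euler classes. A different Burns--Hale theorem for circular orderings appears in \cite{Clay}.

\begin{lem}\label{lem:CvsE}
A class $\alpha\in E(G)$ lies in $C(G)$ if and only if $\alpha|_L\neq0$ for every nontrivial obstructing subgroup $L\leq G$.
\end{lem}
\begin{proof}
If $\alpha\in C(G)$ and $\alpha|_L=0$, then $L$ embeds in the left-orderable group $\wt G$, so it cannot be nontrivial and obstructing. For the converse, the stabilizer $S$ of an unwrapped action meets $\langle z\rangle$ trivially. It therefore maps isomorphically to a subgroup of $G$ on which $\alpha$ vanishes. By Theorem \ref{thm:BH}, $S$ is left-orderable, and Lemma \ref{lem:unwrapped}(2) applies.
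\end{proof}

\section{Circular orderability of direct products}\label{sec:main}

\subsection{Commuting actions on the line}
Our first lemma is a standard type of application of minimal sets and H\"older's theorem (see \cite[Sections 2.1 and 2.2]{Navas}). We prove it in the form that we need.

\begin{lem}\label{lem:commuting}
Let $A$ and $B$ be finitely generated subgroups of $\mathrm{Homeo}_+(\RR)$ that centralize each other. Suppose that neither has a global fixed point. Then one of them admits a nonzero homomorphism $\theta$ to $\RR$ such that $\theta(g)>0$ if and only if $g(x)>x$ for all $x\in\RR$.
\end{lem}
\begin{proof}
Every $A$-orbit is unbounded in both directions. It therefore meets the interval $[0,\max_s s(0)]$, where $s$ ranges over a finite symmetric generating set of $A$. By compactness and Zorn's lemma, there is a minimal nonempty closed $A$-invariant set $M$.

Suppose that $M$ has an isolated point. By minimality it has no accumulation points, so it is order-isomorphic to $\ZZ$. The group $A$ acts on it through a nonzero homomorphism $\theta:A\to\ZZ$, which has the required property.

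Suppose instead that $M$ is perfect. We claim that the closure of every orbit $Ax$ contains $M$. This is clear for $x\in M$, so let $x$ lie in a component $(a,b)$ of $\RR\setminus M$. Given $m\in M$, choose $g_k\in A$ such that the points $g_k(a)$ are distinct and converge to $m$. The intervals $g_k((a,b))$ are disjoint and lie in a bounded set, so their lengths tend to $0$ and $g_k(x)\to m$. This proves the claim.

The fixed set of an element of $B$ is closed and $A$-invariant, so it is empty or contains $M$. Hence the elements of $B$ that have a fixed point form a normal subgroup $B_0$, which fixes $M$ pointwise, and $B_0\neq B$. Call a coset $gB_0$ positive if $g(x)>x$ for all $x$. Evaluating at a point of $M$ shows that this is well defined, and it gives a bi-invariant total ordering of $B/B_0$. The ordering is Archimedean, since $g^k(x)\to\infty$ whenever $gB_0$ is positive. By H\"older's theorem $B/B_0$ embeds in $\RR$ as an ordered group, which provides $\theta:B\to\RR$.
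\end{proof}

\begin{prop}\label{prop:subdirect}
Let $L_1,\dots,L_r$ be obstructing groups. Let $K\leq L_1\times\dots\times L_r$ be a subgroup of finite index that surjects onto each factor. Then $K$ is obstructing.
\end{prop}
\begin{proof}
Let $K'$ be the image of $K$ in $L_1\times\dots\times L_{r-1}$. By induction $K'$ is obstructing, and $K$ is a finite-index subgroup of $K'\times L_r$ that surjects onto both factors. So it suffices to treat $r=2$. The groups $K$ and $N_i=K\cap L_i$ are finitely generated, and $N_i$ is normal in both $K$ and $L_i$. We have $K/N_1\cong L_2$ and $K/N_2\cong L_1$.

Suppose that $K$ is not obstructing. Then it acts on $\RR$ without a global fixed point. The fixed set of $N_1$ is $K$-invariant, and $K$ acts on it through the obstructing group $L_2$, hence trivially. So this set is empty, and the same holds for $N_2$. By Lemma \ref{lem:commuting} and symmetry, we may assume there is a nonzero homomorphism $\theta:N_1\to\RR$ that is positive exactly on the elements moving every point up.

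Choose $g\in N_1$ with $\theta(g)>0$. Every $L_1$-conjugate of $g$ is also a $K$-conjugate, because $K$ surjects onto $L_1$. So $\theta(lgl^{-1})>0$ for all $l\in L_1$. The transfer of $\theta$ is a homomorphism $L_1\to\RR$ whose value at $g$ is
\[
\sum_{l\in L_1/N_1}\theta(lgl^{-1})>0.
\]
This is impossible, since $L_1$ has finite abelianization.
\end{proof}

\subsection{Euler classes of products}
For the rest of this section, $\Gamma=G_1\times\dots\times G_r$, with projections $\pr_i$. Given a central extension $\wt\Gamma$ of $\Gamma$ by $\langle z\rangle$, we write $\wt G_i$ for the preimage of $G_i$, and $\wt H$ for the preimage of $G_2\times\dots\times G_r$.

\begin{lem}\label{lem:additive}
Suppose that the extension $\wt\Gamma$ with class $\gamma$ has an unwrapped action, with translation number $\tau$.
\begin{enumerate}
\item For $i\neq j$, the groups $\wt G_i$ and $\wt G_j$ centralize each other. Moreover $\gamma=\sum_i\pr_i^*(\gamma|_{G_i})$.
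\item After renumbering the factors, $\tau$ is a homomorphism on $\wt H$.
\end{enumerate}
\end{lem}
\begin{proof}
If $g\in\wt G_i$ and $h\in\wt G_j$, then $ghg^{-1}=z^kh$ for some $k$. Applying $\tau$ gives $k=0$. Consequently the product of sections $G_i\to\wt G_i$ is a section of $\wt\Gamma$ whose cocycle is the sum of the individual cocycles. This proves (1).

Since $\tau$ is additive on commuting elements, (2) will follow if $\tau$ is a homomorphism on all but at most one of the $\wt G_i$. Suppose it fails on $\wt G_i$ and on $\wt G_j$, with $i\neq j$. Then it fails on finitely generated subgroups $A\leq\wt G_i$ and $B\leq\wt G_j$, which we may take to contain $z$.

Order $(ABy)\times\QQ$ lexicographically, and let $AB$ act on the first coordinate. This ordered set is countable, dense and without endpoints, so it is isomorphic to $\QQ$, and the action extends to an action on $\RR$ by homeomorphisms. The $\langle z\rangle$-orbit of $(y,0)$ is unbounded in both directions, so $z$ moves every point up. Lemma \ref{lem:commuting} now provides a homomorphism on one of the two groups, say $\theta:B\to\RR$, which we scale so that $\theta(z)=1$.

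Let $b\in B$ and $k\in\ZZ$. If $\theta(b)>k$, then $z^{-k}b$ moves $y$ up, so $\lambda(b)\geq k$. If $\theta(b)<k$, then $z^{-k}b$ moves $y$ down, so $\lambda(b)<k$. Hence $|\lambda-\theta|\leq1$ on $B$. Homogenizing gives $\tau|_B=\theta$, contrary to the choice of $B$.
\end{proof}

\begin{prop}\label{prop:E}
A class $\gamma\in H^2(\Gamma;\ZZ)$ lies in $E(\Gamma)$ if and only if $\gamma=\sum_i\pr_i^*\alpha_i$ for classes $\alpha_i\in H^2(G_i;\ZZ)$ that satisfy one of the following.
\begin{enumerate}
\item[(a)] $\alpha_i\in R(G_i)$ for all $i$.
\item[(b)] There are an index $j$ and an integer $n\geq1$ such that $n\alpha_j\in E(G_j)$ and $n\alpha_i=0$ for all $i\neq j$.
\end{enumerate}
\end{prop}
\begin{proof}
If (a) holds, then $\gamma\in R(\Gamma)\subset E(\Gamma)$. If (b) holds, then $n\gamma=\pr_j^*(n\alpha_j)\in E(\Gamma)$, and so $\gamma\in E(\Gamma)$ by Lemma \ref{lem:unwrapped}(3).

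Now let $\gamma\in E(\Gamma)$. Fix an unwrapped action on $(Y,y)$, put $\alpha_i=\gamma|_{G_i}$, and number the factors as in Lemma \ref{lem:additive}. If $\tau$ is also a homomorphism on $\wt G_1$, then (a) holds. So assume that there are $g_1,g_2\in\wt G_1$ with
\[
\varepsilon=|\tau(g_1g_2)-\tau(g_1)-\tau(g_2)|>0.
\]
We prove (b) with $j=1$.

We first show that $\tau(\wt H)$ is discrete. Let $u\in\wt H$ have $t=\tau(u)>0$. Since $kt-1\leq\lambda(u^k)\leq kt$ for all $k\in\ZZ$, the sequence $u^ky$ is increasing and is unbounded in $\wt\Gamma y$ in both directions. For $g\in\wt G_1$, put $\mu(g)=\max\{k\mid u^ky\leq gy\}$. As $u$ centralizes $\wt G_1$, the proof of \eqref{eq:floor} applies to $\mu$. The inequalities
\[
\lambda(u^{\mu(g)})\leq\lambda(g)\leq\lambda(u^{\mu(g)+1})
\]
show that $\lambda-t\mu$ is bounded on $\wt G_1$, so $\tau=t\bar\mu$ there. By \eqref{eq:defect} we get $t\geq\varepsilon/2$. Thus $\tau(\wt H)$ is a discrete subgroup of $\RR$ containing $1$, and it equals $\frac1n\ZZ$ for some $n\geq1$. For $i\geq2$ the character of $G_i$ induced by $\tau$ takes values in $\TT_n$, so $n\alpha_i=0$.

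It remains to show that $n\alpha_1\in E(G_1)$. The kernel $N$ of $\tau|_{\wt H}$ is normal in $\wt\Gamma$. The quotient $\wt\Gamma/N$ is a central extension of $G_1$ by the infinite cyclic group $\wt H/N$, which has a generator $w$ with $w^n=zN$. Composing a section $G_1\to\wt G_1$ with the quotient map shows that this extension has class $n\alpha_1$.

The group $\wt\Gamma$ acts on the set of initial segments of $Y$, which is totally ordered by inclusion. Consider the segment
\[
y'=\{x\in Y\mid x\leq vy\text{ for some }v\in N\}.
\]
The normal subgroup $N$ fixes $y'$, so $\wt\Gamma/N$ acts on the orbit of $y'$. For $v\in N$ we have $\lambda(v)\leq\tau(v)=0$, whence
\[
\{x\mid x\leq y\}\subset y'\subset\{x\mid x<zy\}.
\]
It follows that $y'\subsetneq zy'$, and that $z^{\lambda(g)-1}y'\subset gy'\subset z^{\lambda(g)+2}y'$ for all $g\in\wt\Gamma$. Since $w^n=zN$, this is an unwrapped action of $\wt\Gamma/N$ with respect to $w$. Lemma \ref{lem:unwrapped}(1) completes the proof.
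\end{proof}

We can now prove the main theorem. The least common multiple of the empty family is taken to be $1$.

\begin{thm}\label{thm:main}
Let $G_1,\dots,G_r$ be any groups, and let $\Gamma=G_1\times\dots\times G_r$. Then $C(\Gamma)$ consists exactly of the classes $\sum_i\pr_i^*\alpha_i$, with $\alpha_i\in H^2(G_i;\ZZ)$, for which the following two conditions hold.
\begin{enumerate}
\item Either $\alpha_i\in R(G_i)$ for all $i$, or there are an index $j$ and an integer $n\geq1$ such that $n\alpha_j\in E(G_j)$ and $n\alpha_i=0$ for all $i\neq j$.
\item Whenever $L_i\leq G_i$ are obstructing subgroups, not all trivial, and each $\alpha_i|_{L_i}$ has finite order $d_i$, some $d_i$ does not divide $\lcm(d_k\mid k\neq i)$.
\end{enumerate}
In particular, $\Gamma$ is circularly-orderable if and only if such classes $\alpha_i$ exist.
\end{thm}
\begin{proof}
By Proposition \ref{prop:E}, it is enough to show that a class $\gamma=\sum_i\pr_i^*\alpha_i\in E(\Gamma)$ lies in $C(\Gamma)$ if and only if (2) holds.

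Suppose that (2) fails for subgroups $L_1,\dots,L_r$. Write $\alpha_i|_{L_i}=\delta\phi_i$. Since $L_i$ has finite abelianization, $\phi_i(L_i)=\TT_{d_i}$. Consider
\[
K=\Big\{(l_1,\dots,l_r)\in L_1\times\dots\times L_r\ \Big|\ \sum_i\phi_i(l_i)=0\Big\}.
\]
This subgroup has finite index in $L_1\times\dots\times L_r$. Each $d_i$ divides the least common multiple of the others, so $\TT_{d_i}\subset\sum_{k\neq i}\TT_{d_k}$, and $K$ surjects onto each $L_i$. Thus $K$ is nontrivial, and it is obstructing by Proposition \ref{prop:subdirect}. On the other hand, $\gamma|_K=\delta\big(\sum_i\phi_i\circ\pr_i|_K\big)=0$. By Lemma \ref{lem:CvsE}, $\gamma\notin C(\Gamma)$.

Now suppose that (2) holds. Fix an unwrapped action of $\wt\Gamma$ with stabilizer $S$, and number the factors so that $\tau$ is a homomorphism on $\wt H$. By Lemma \ref{lem:unwrapped}(2) and Theorem \ref{thm:BH}, it suffices to show that every obstructing subgroup $\hat L\leq S$ is trivial. Let $L\cong\hat L$ be its image in $\Gamma$, let $L_i=\pr_i(L)$, and let $\wt L_i\leq\wt G_i$ be the preimage of $L_i$. Each $L_i$ is obstructing.

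We know that $\tau$ is a homomorphism on $\wt L_i$ for $i\geq2$, and we claim that the same is true for $i=1$. Given $g,g'\in\wt L_1$, choose $h,h'\in\wt H$ such that $gh$ and $g'h'$ lie in $\hat L$. Then $(gg')(hh')\in\hat L$ as well. The function $\tau$ vanishes on $\hat L$ and is additive on commuting elements, so
\[
\tau(gg')=-\tau(hh')=-\tau(h)-\tau(h')=\tau(g)+\tau(g'),
\]
as claimed.

Hence $\tau$ induces characters $\phi_i:L_i\to\TT$ with $\alpha_i|_{L_i}=\delta\phi_i$. This class has finite order $d_i$, where $\phi_i(L_i)=\TT_{d_i}$. Since $\tau$ vanishes on $\hat L$, we have $\sum_i\phi_i\circ\pr_i=0$ on $L$. Therefore $\TT_{d_i}\subset\sum_{k\neq i}\TT_{d_k}$ for each $i$; that is, each $d_i$ divides the least common multiple of the others. By (2) all the $L_i$ are trivial, and so is $\hat L$.
\end{proof}

When $r=2$, the conclusion of (2) reads $d_1\neq d_2$, and we obtain Theorem \ref{thm:two}.

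\begin{rmk}\label{rmk:cyclic}
Take $H=\ZZ/n\ZZ$ in Theorem \ref{thm:two}. Condition (2) with $L$ trivial forces $\beta$ to generate $H^2(H;\ZZ)$, and then $\beta|_M$ has order $|M|$ for every $M\leq H$. What remains of (2) is that $n\alpha|_L\neq0$ for all nontrivial obstructing $L\leq G$. By parts (3) and (4) of Lemma \ref{lem:unwrapped}, condition (1) becomes $n\alpha\in E(G)$. By Lemma \ref{lem:CvsE}, the two conditions together say that $n\alpha\in C(G)$. This is Theorem \ref{thm:CG}.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} also decides the case of infinitely many factors, since a Cartesian product is circularly-orderable as soon as all its finite subproducts are. Indeed, pull back a circular ordering from each finite subproduct. Any pointwise cluster point of the resulting net of $\{0,1\}$-valued cocycles is a circular ordering of the whole product.
\end{rmk}

\section{Rigidity, $3$-manifolds and the obstruction spectrum}\label{sec:applications}

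\subsection{Mapping class groups}
Mann and Wolff \cite[Theorem 1.1]{MW} proved that for $g\geq2$, an action of $\Mod(S_{g,1})$ on $S^1$ either factors through a finite cyclic group or is semiconjugate, up to orientation, to the standard action on the boundary of $\pi_1(S_g)$. A circular ordering of a countable group has the Euler class of a faithful action. So every class in $C(\Mod(S_{g,1}))$ takes the value $\pm(2g-2)$ on the fundamental class of the point-pushing subgroup $\pi_1(S_g)$. By the Milnor--Wood inequality, a class in $E(\Mod(S_{g,1}))$ takes a value of modulus at most $2g-2$ there.

\begin{cor}\label{cor:mcg}
Let $g\geq2$, and let $H$ be any group. Then $\Mod(S_{g,1})\times H$ is circularly-orderable if and only if $H$ is left-orderable.
\end{cor}
\begin{proof}
If $H$ is left-orderable, order the product lexicographically. Conversely, let $\alpha$ and $\beta$ be the restrictions to the two factors of the Euler class of a circular ordering. They lie in $C(\Mod(S_{g,1}))$ and $C(H)$, so $\alpha$ is nonzero in real cohomology. By Theorem \ref{thm:main}(1), there is $n\geq1$ with $n\beta=0$ and $n\alpha\in E(\Mod(S_{g,1}))$. The Milnor--Wood inequality forces $n=1$. Thus $0\in C(H)$, and $H$ is left-orderable by Lemma \ref{lem:unwrapped}(2).
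\end{proof}

\subsection{Fundamental groups of $3$-manifolds}
Ba and Clay showed that a compact, connected, $\mathbb P^2$-irreducible $3$-manifold has circularly-orderable fundamental group exactly when some finite cyclic cover has left-orderable fundamental group \cite[Theorem 1.1]{BaClay2}. Here is the counterpart for products.

\begin{cor}\label{cor:3mfd}
Let $M_1$ and $M_2$ be closed, connected, orientable, irreducible rational homology $3$-spheres. Then $\pi_1(M_1)\times\pi_1(M_2)$ is circularly-orderable if and only if there are characters $\phi_i$ of $\pi_1(M_i)$, both with left-orderable kernel, with the following property. For every common divisor $d$ of the orders of $\phi_1$ and $\phi_2$, at least one of $\phi_1^{-1}(\TT_d)$ and $\phi_2^{-1}(\TT_d)$ is left-orderable.
\end{cor}
\begin{proof}
The group $H^2(\pi_1(M_i);\ZZ)$ embeds in $H^2(M_i;\ZZ)$, so it is finite. Hence every class has the form $\delta\phi_i$, and condition (1) of Theorem \ref{thm:two} always holds.

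Finite covers of $M_i$ are orientable and irreducible \cite{MSY}. By \cite[Theorem 1.1]{BRW}, the fundamental group of such a manifold is left-orderable whenever it has a nontrivial left-orderable quotient. So each $\phi_i^{-1}(\TT_d)$ is left-orderable or obstructing. It follows that $\delta\phi_i$ has order $d$ on some nontrivial obstructing subgroup if and only if $d$ divides the order of $\phi_i$ and $\phi_i^{-1}(\TT_d)$ is not left-orderable. With this translation, condition (2) is the stated condition.
\end{proof}

\subsection{Realizing obstruction spectra}
The groups constructed next play, for every $n$, the role that the Promislow group plays for $n=4$ in \cite{BCG,CG}.

\begin{prop}\label{prop:Pn}
For each $n\geq2$ there are a virtually abelian obstructing group $P_n$ and a surjection $\phi:P_n\to\TT_n$ such that $P_n^{\ab}$ has exponent $n$, and $\phi^{-1}(D)$ is left-orderable for every proper subgroup $D<\TT_n$.
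\end{prop}
\begin{proof}
Throughout, $p$ ranges over the primes dividing $n$. Let $F_p=\TT_n/p\TT_n$, and let $I_p$ be the group of functions $F_p\to\ZZ$ with sum zero. The group $\TT_n$ acts on $I_p$ by translating the argument, with coinvariants $\ZZ/p\ZZ$. Thus the abelianization of
\[
W=\Big(\bigoplus_pI_p\Big)\rtimes\TT_n
\]
is finite of exponent $n$.

Let $\omega=\exp(\pi i/3)$, so that $\omega$ and $\omega-1$ are units of $\ZZ[\omega]$. Let $V_p$ be the group of functions $F_p\to\ZZ[\omega]$. We let $W$ act on $V_p$ as follows: $\TT_n$ translates the argument, an element $a\in I_p$ multiplies pointwise by $\omega^a$, and $I_q$ acts trivially for $q\neq p$. For each point of $F_p$, some $a\in I_p$ takes the value $1$ there. Since $\omega-1$ is a unit, $V_p$ has zero coinvariants. Hence
\[
U=\Big(\bigoplus_pV_p\Big)\rtimes W
\]
has $U^{\ab}=W^{\ab}$. Let $\chi:U\to\TT_n$ be the projection.

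The group $U$ acts affinely on $X_p=V_p/nV_p$ through its quotient $V_p\rtimes(I_p\rtimes F_p)$. This action is transitive, $W$ fixes $0$, and $n$ divides $|X_p|$. Put $X=\bigsqcup_pX_p$ and define
\[
P_n=\Big\{(v,u)\in\QQ^X\rtimes U\ \Big|\ v(x)+\ZZ=\chi(u)\text{ for all }x\in X,\ \sum_{x\in X_p}v(x)=0\text{ for all }p\Big\}.
\]
This is a subgroup, and we set $\phi(v,u)=\chi(u)$. Each of the three semidirect products above is formed using an action with finite image, so $P_n$ is virtually abelian.

Because $n$ divides $|X_p|$, the projection $P_n\to U$ is onto. Its kernel is $\bigoplus_pJ_p$, where $J_p$ consists of the functions $X_p\to\ZZ$ with sum zero. In particular $P_n$ is finitely generated. Write $\mathbf 1_x$ for the indicator function of $x\in X_p$. The map $u\mapsto\mathbf 1_{u\cdot0}-\mathbf 1_0$ induces a homomorphism from $U$ to the coinvariants of $J_p$, whose image generates them. It vanishes on $W$, which surjects onto $U^{\ab}$, so these coinvariants are zero. Therefore $P_n^{\ab}=W^{\ab}$ is finite of exponent $n$. Being amenable, $P_n$ is obstructing.

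Finally, every proper subgroup of $\TT_n$ lies in some $p\TT_n$. Let $L\leq\phi^{-1}(p\TT_n)$ be obstructing. Its image in $V_p\rtimes(I_p\rtimes F_p)$ lies in the left-orderable group $V_p\rtimes I_p$, so it is trivial. Thus $L$ acts trivially on $X_p$, and for $x\in X_p$ the map $(v,u)\mapsto v(x)$ is a homomorphism $L\to\QQ$. This homomorphism must vanish, which gives $L\leq\ker\phi$. But $\ker\phi$ is left-orderable, being an iterated extension of the free abelian groups $\bigoplus J_p$, $\bigoplus V_p$ and $\bigoplus I_p$. So $L$ is trivial, and Theorem \ref{thm:BH} finishes the proof.
\end{proof}

Note that $\phi(L)=\TT_n$ for every nontrivial obstructing subgroup $L\leq P_n$. In particular, $P_n$ is torsion-free when $n$ is composite. The use of free products in the next proof follows \cite[Section 4]{BCG}.

\begin{cor}\label{cor:spectra}
We have $\Ob(P_n)=n\NN$. A set $\Sigma\subset\NN_{\geq2}$ is the obstruction spectrum of a circularly-orderable group if and only if it is closed under taking multiples.
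\end{cor}
\begin{proof}
Suppose $n\alpha\in C(P_n)$. By Lemma \ref{lem:unwrapped}(3) and amenability, $\alpha\in E(P_n)=R(P_n)$. So $n\alpha=0$, contrary to Lemma \ref{lem:CvsE}. By Theorem \ref{thm:CG}, $n\in\Ob(P_n)$. Obstruction spectra are clearly closed under taking multiples, so $n\NN\subset\Ob(P_n)$.

Now let $\Sigma_0\subset\NN_{\geq2}$ be arbitrary, and let $G$ be the free product of the groups $P_n$ with $n\in\Sigma_0$. Then $\Ob(G)$ contains all multiples of elements of $\Sigma_0$. Let $\psi$ be the character of $G$ that restricts to $\phi$ on each factor. If $m\geq1$ is divisible by no element of $\Sigma_0$, then $\ker(m\psi)$ meets each $P_n$ in the preimage of a proper subgroup of $\TT_n$. By (F) it is left-orderable, so $m\,\delta\psi\in C(G)$ by Lemma \ref{lem:unwrapped}(4). The case $m=1$ shows that $G$ is circularly-orderable. For $m\geq2$, Theorem \ref{thm:CG} gives $m\notin\Ob(G)$. Taking $\Sigma_0=\{n\}$ and $\Sigma_0=\Sigma$ proves the two assertions.
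\end{proof}

If $\psi$ is a character of $H$ with left-orderable kernel and $G\times\psi(H)$ is circularly-orderable, then so is $G\times H$. One might hope that, up to exchanging the factors, this accounts for every circularly-orderable product. It does not.

\begin{eg}\label{eg:noreduction}
Let $G=\ZZ/2\ZZ\times P_9$ and $H=\ZZ/3\ZZ\times P_4$. Apply Theorem \ref{thm:main} to these four factors, using the nonzero classes given by faithful characters on the cyclic groups and the classes $\delta\phi$ on the others. Their orders on nontrivial obstructing subgroups are $2$, $9$, $3$ and $4$. These are distinct prime powers, so condition (2) holds and $G\times H$ is circularly-orderable.

However, a character of $G$ or of $H$ with left-orderable kernel is nontrivial on both of its factors, so its image contains $\TT_6$. Neither $G\times\TT_6$ nor $\TT_6\times H$ is circularly-orderable, since each contains a finite subgroup that is not cyclic.
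\end{eg}

\section{Iterated direct products}\label{sec:powers}

\subsection{The upper bound}

\begin{thm}\label{thm:powers}
Let $L$ be a nontrivial obstructing subgroup of $G$, and let $e$ be the exponent of $L^{\ab}$. If $G^m$ is circularly-orderable, then $m\leq\Omega(e)+1$. If moreover $L$ is amenable, then $m\leq\Omega(e)$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:main} to a circular ordering of $L^m$, obtaining classes $\alpha_1,\dots,\alpha_m\in E(L)$. Let $I$ be the set of indices with $\alpha_i\in R(L)$. By condition (1) we have $|I|\geq m-1$, and $|I|=m$ if $L$ is amenable. For $i\in I$, the order $d_i$ of $\alpha_i$ divides $e$.

For $J\subset I$, put $d_J=\lcm(d_i\mid i\in J)$. If $J$ is nonempty, apply condition (2) with $L_i=L$ for $i\in J$ and with $L_i$ trivial otherwise. It gives $i\in J$ such that $d_{J\setminus\{i\}}$ is a proper divisor of $d_J$. Removing indices from $I$ one at a time, we obtain a chain of $|I|+1$ divisors of $e$, each a proper divisor of the one before. Hence $|I|\leq\Omega(e)$.
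\end{proof}

Together with Theorem \ref{thm:BH}, this answers \cite[Question 5.8]{CG}.

\begin{cor}
A group $G$ is left-orderable if and only if $G^m$ is circularly-orderable for all $m\geq1$.
\end{cor}

\begin{eg}
The Promislow group $G=\langle a,b\mid ab^2a^{-1}b^2,\ ba^2b^{-1}a^2\rangle$ is virtually abelian, with abelianization $(\ZZ/4\ZZ)^2$. It is therefore obstructing, with $\Omega(e)=2$. In view of \cite[Example 5.6]{CG}, the group $G^m$ is circularly-orderable exactly when $m\leq2$.
\end{eg}

\subsection{Sharpness}

\begin{lem}\label{lem:chain}
Let $n\geq2$ and $k=\Omega(n)$. Let $\phi:G\to\TT_n$ be a homomorphism such that $\phi^{-1}(D)$ is left-orderable for every proper subgroup $D<\TT_n$. Then there is a homomorphism $G^k\to\TT_n$ with left-orderable kernel.
\end{lem}
\begin{proof}
Choose integers $1=d_0<d_1<\dots<d_k=n$, each dividing the next, and put
\[
\psi(g_1,\dots,g_k)=\sum_{i=1}^k\frac n{d_i}\,\phi(g_i).
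\]
Suppose that $L\leq\ker\psi$ is a nontrivial obstructing subgroup, and let $i$ be the largest index with $\pr_i(L)$ nontrivial. Then $\phi(\pr_i(L))=\TT_n$, so the $i$-th summand maps $L$ onto $\TT_{d_i}$. The later summands vanish on $L$, and the earlier ones take values in $\TT_{d_{i-1}}$. This contradicts $\psi(L)=0$, so $\ker\psi$ is left-orderable by Theorem \ref{thm:BH}.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}
\item The group $P_n^m$ is circularly-orderable if and only if $m\leq\Omega(n)$.
\item There is an obstructing group $G$, whose abelianization has exponent $n$, such that $G^m$ is circularly-orderable if and only if $m\leq\Omega(n)+1$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Proposition \ref{prop:Pn}, Lemma \ref{lem:chain} and Theorem \ref{thm:powers}. For (2), we form a fibre product of a triangle group with a free product of copies of $P_n$.

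By Dirichlet's theorem, choose distinct primes $a_1,a_2,a_3>3$ with $a_1\equiv a_2\equiv1$ and $a_3\equiv-1$ modulo $n$. Let $\Delta\leq\mathrm{PSL}(2,\RR)$ be the $(a_1,a_2,a_3)$ triangle group. It is perfect, and it is obstructing because it is generated by torsion. By \cite[Section 3]{Milnor}, its preimage in the universal cover of $\mathrm{PSL}(2,\RR)$ is
\[
\wt\Delta=\langle x_1,x_2,x_3\mid x_1^{a_1}=x_2^{a_2}=x_3^{a_3}=x_1x_2x_3\rangle,
\]
and $z=x_1x_2x_3$ generates the kernel of the covering. Sending $x_1,x_2\mapsto1$ and $x_3\mapsto-1$ defines a homomorphism $\wt\Delta\to\ZZ/n\ZZ$ with $z\mapsto1$. Hence $\wt\Delta/\langle z^n\rangle\cong\Delta\times\ZZ/n\ZZ$. This group acts faithfully on the $n$-fold cover of the circle, so it is circularly-orderable.

Fix a prime $p$ dividing $n$. By a theorem of Everitt \cite{Everitt}, $\Delta$ surjects onto all but finitely many alternating groups. Take a surjection $\Delta\to A_\ell$ with $\ell\geq\max(8,p)$ and kernel $N_0$. Put $N=[N_0,\Delta]$ and $Q=\Delta/N$. Since $\Delta$ is perfect, the three subgroups lemma gives $[N,\Delta]=N$. The group $Q$ is a perfect central extension of $A_\ell$, so it is $A_\ell$ or its double cover. In either case it has a noncentral element of order $p$: lift a $p$-cycle if $p$ is odd, and a product of four disjoint transpositions if $p=2$. The conjugates $q_1,\dots,q_s$ of this element generate $Q$.

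Every nontrivial torsion element of $\Delta$ is conjugate to a power of one of the three standard generators, and so it normally generates $\Delta$. Therefore $N$ is torsion-free. It is thus the fundamental group of a closed orientable surface, and is left-orderable.

Let $B$ be the free product of $s$ copies of $P_n$. It is obstructing, and $B^{\ab}$ has exponent $n$. Map $B$ onto $Q$ by sending the $i$-th copy onto $\TT_n/p\TT_n\cong\langle q_i\rangle$. Let $\phi_B:B\to\TT_n$ restrict to $\phi$ on each copy. By (F), the kernel of $B\to Q$ is left-orderable, and so is $\phi_B^{-1}(D)$ for every proper $D<\TT_n$.

Now let $G\leq\Delta\times B$ consist of the pairs with the same image in $Q$. It has finite index and surjects onto both factors, so it is obstructing by Proposition \ref{prop:subdirect}. The kernel of $G\to B$ is $N$, and $[N,G]=[N,\Delta]=N$. Hence $G^{\ab}\cong B^{\ab}$ has exponent $n$.

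As $N$ is left-orderable, the composition $G\to B\to\TT_n$ satisfies the hypothesis of Lemma \ref{lem:chain}. This gives a homomorphism $G^{\Omega(n)}\to\TT_n$ with left-orderable kernel. The kernel of $G\to\Delta$ is isomorphic to that of $B\to Q$, so it is left-orderable too. The product of the two maps is a homomorphism
\[
G\times G^{\Omega(n)}\lra\Delta\times\TT_n
\]
with left-orderable kernel and circularly-orderable target. So $G^{\Omega(n)+1}$ is circularly-orderable, and by Theorem \ref{thm:powers} no higher power is.
\end{proof}

The first bound of Theorem \ref{thm:powers} is also attained when $e=1$, by the $(2,3,7)$ triangle group.

The groups in Corollary \ref{cor:spectra} are infinite free products in general, which leaves the following open.

\begin{quest}
Which subsets of $\NN_{\geq2}$ are obstruction spectra of finitely generated circularly-orderable groups?
\end{quest}

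\end{document}
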